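# A short proof of the smooth Ismagilov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=A_\infty+A_1+\dots+A_N$ be a sum of bounded self-adjoint operators, where $A_\infty$ and the products $A_jA_k$, $j\ne k$, are compact and smooth. Pushnitski and Yafaev proved the limiting absorption principle, discreteness of the point spectrum, absence of singular continuous spectrum and asymptotic completeness for $A$. We give a short proof of all these statements, based on an algebraic partition of unity. It uses no Faddeev-type system and no Fredholm theory. It also shows that two of the five original hypotheses are unnecessary.

## 1. The theorem

Let $A_\infty,A_1,\dots,A_N$ be bounded self-adjoint operators in a Hilbert space $\mathcal H$, and let
$$A=A_\infty+A_1+\dots+A_N .$$
Let $X$ be a bounded operator in $\mathcal H$, and let $\Delta$ be a bounded open interval with $0\notin\Delta$. Write $E,E_j$ for the spectral measures of $A,A_j$, and $E^{\rm ac}$ for the absolutely continuous (a.c.) part of $E$. Put
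$$R(z)=(A-z)^{-1},\qquad G(z)=XR(z)X^*,$$
and define $R_j(z)$ and $G_j(z)$ in the same way from $A_j$. We make two assumptions.

**(H1) Strong smoothness.** For each $j=1,\dots,N$ there is a unitary map $F_j:\operatorname{Ran}E_j(\Delta)\to L^2(\Delta;\mathfrak h_j)$ that turns $A_j$ into multiplication by $\lambda$, and
$$(F_jE_j(\Delta)X^*g)(\lambda)=Z_j(\lambda)g .$$
Here the operators $Z_j(\lambda):\mathcal H\to\mathfrak h_j$ are bounded, and are locally Hölder continuous on $\Delta$ in norm, with exponent $\gamma\in(1/2,1)$. (An exponent equal to $1$ can always be lowered.)

**(H2) Factorisation.** There are compact operators $K_\infty$ and $K_{jk}$ such that
$$A_\infty=X^*K_\infty X,\qquad A_jA_k=X^*K_{jk}X\quad(j\neq k).$$

**Theorem.** *Assume* (H1) *and* (H2), *and put* $U=\Delta\setminus\sigma_p(A)$.

**(a)** *The eigenvalues of $A$ in $\Delta$ have finite multiplicities and can accumulate only at the endpoints of $\Delta$.*

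**(b)** *For every compact interval $\delta\subset U$, the function $G(z)$ is bounded and $\gamma$-Hölder continuous in norm on each of the half-strips $\operatorname{Re}z\in\delta$, $\pm\operatorname{Im}z>0$. Hence it extends Hölder continuously to $\pm\operatorname{Im}z\ge0$.*

**(c)** *The wave operators*
$$W_j^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itA}e^{-itA_j}E_j(\Delta),\qquad j=1,\dots,N,$$
*exist, are isometric on $\operatorname{Ran}E_j(\Delta)$, and satisfy $AW_j^\pm=W_j^\pm A_j$. For each sign their ranges are mutually orthogonal, and*
$$\bigoplus_{j=1}^N\operatorname{Ran}W_j^\pm=\operatorname{Ran}E^{\rm ac}(\Delta).$$

**(d)** *The operator $A$ has no singular continuous spectrum in $\Delta$. Its a.c. spectrum there has constant multiplicity $\sum_j\dim\mathfrak h_j$.*

### Previous results

Ismagilov [5] identified the a.c. part of $A$ when the products $A_jA_k$ are of trace class. Suslov [12] and Howland and Kato [4] constructed the wave operators in that setting.

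The smooth version is due to Pushnitski and Yafaev [9, Theorems 3.3 and 3.4]. Besides (H1) and (H2), they assume that

- $\operatorname{Ker}X=\operatorname{Ker}X^*=\{0\}$, and
- the operators $XA_jX^{-1}$ are bounded.

Their proof is the only one I know of. The applications [10, 11] quote the theorem with the same extra hypotheses.

That proof passes to $\mathcal H^{N+1}$ and develops a two-space scattering theory under nine abstract hypotheses. It inverts a Faddeev-type system, whose operator has a compact square, by the analytic Fredholm alternative. It then identifies the resulting exceptional set with the point spectrum. This takes fifteen lemmas [9, §§4–5].

### What is new

We prove all the conclusions of [9, Theorems 3.3 and 3.4] directly in $\mathcal H$, and without the two extra hypotheses. The simplification has three sources.

1. The identities (3)–(5) below split a solution of $(A-z)u=X^*f$ into solutions of one-channel equations. Statement (a) follows at once, before any study of $R(z)$.
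2. The splitting is done by bounded operators, so an estimate for $u$ passes immediately to each channel. One compactness argument then bounds $G(z)$. No system is inverted and no exceptional set appears.
3. The same splitting shows that boundedness of $G(z)$ already implies its Hölder continuity.

Apart from the spectral theorem and elementary analysis, the only result we quote is Privalov's theorem on Cauchy integrals. The auxiliary two-space theory and the stationary formulas of [9, §§4, 6] are neither used nor reproved.

Several ideas are classical. Lemma 1 is the usual way of exploiting $\gamma>1/2$ [3, 7, 9]. Compactness arguments like those in Steps 1 and 2 go back to Agmon [1] and Eidus [2]. A related splitting of Weyl sequences appears in [9, Proposition 3.1], and formula (6) has the inclusion–exclusion form of the three-body Weinberg–van Winter equation. Section 4 is the Kato–Lavine method [6, 8], with $A_j$ as the identification operator as in [4, 9]. We include proofs of everything we use from these sources.

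## 2. Preliminaries

Throughout, $\delta$ denotes a compact subinterval of $\Delta$, and constants $C$ may depend on $\delta$. Inner products are linear in the first argument. We have $G(\bar z)=G(z)^*$ and
$$\operatorname{Im}(G(z)g,g)=\operatorname{Im}z\,\|R(z)X^*g\|^2, \tag{1}$$
and likewise for $G_j$.

It is convenient to add a trivial channel: put $A_0=0$, $\mathfrak h_0=\{0\}$ and $K_{0k}=K_{k0}=0$. Since $0\notin\Delta$, (H1) and (H2) hold for this channel too. In Sections 2 and 3 the indices $j,k$ run over $0,\dots,N$.

### One channel

Privalov's theorem (see, e.g., [13, Chapter 1]) says the following. Suppose that a finite complex measure $m$ on $\mathbb R$ has a locally $\gamma$-Hölder density on $\Delta$, where $0<\gamma<1$. Then $\int(\mu-z)^{-1}dm(\mu)$ is bounded and $\gamma$-Hölder on each half-strip $\operatorname{Re}z\in\delta$, $\pm\operatorname{Im}z>0$. The bounds depend on $m$ only through its total variation and the Hölder norm of its density near $\delta$.

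Apply this to $m=(E_j(\cdot)X^*g,X^*g')$ with unit vectors $g,g'$. Its density is $(Z_j(\mu)g,Z_j(\mu)g')$. We find that $G_j$ is bounded and $\gamma$-Hölder in norm on these half-strips, and so has boundary values. Since the Poisson kernel is an approximate identity,
$$\operatorname{Im}(G_j(\lambda+i0)g,g)=\pi\|Z_j(\lambda)g\|^2,\qquad\lambda\in\Delta. \tag{2}$$

**Lemma 1.** *Let $\lambda\in\delta$ and $g\in\mathcal H$. The equation $(A_j-\lambda)v=X^*g$ has a solution $v\in\mathcal H$ if and only if $Z_j(\lambda)g=0$. The solution is unique and satisfies*
$$\|v\|\le C\|g\|,\qquad Xv=G_j(\lambda+i0)g .$$

*Proof.* By (H1), $\lambda$ is not an eigenvalue of $A_j$, which gives uniqueness. By the spectral theorem, a solution exists exactly when
$$\int|\mu-\lambda|^{-2}\,(E_j(d\mu)X^*g,X^*g)<\infty,$$
and the integral then equals $\|v\|^2$.

Fix a compact interval $\delta'\subset\Delta$ containing $\delta$ in its interior. The part of the integral outside $\delta'$ is at most $C\|g\|^2$. On $\delta'$ the measure has the continuous density $\|Z_j(\mu)g\|^2$, so the integral diverges if $Z_j(\lambda)g\ne0$. If $Z_j(\lambda)g=0$, the density is at most $C|\mu-\lambda|^{2\gamma}\|g\|^2$. Since $2\gamma>1$, the integral is then at most $C\|g\|^2$.

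Finally,
$$R_j(\lambda+i\varepsilon)X^*g=v+i\varepsilon R_j(\lambda+i\varepsilon)v\to v\qquad(\varepsilon\downarrow0)$$
by dominated convergence. Applying $X$ gives the last claim. ∎

### A partition of unity

Put $B_j=\sum_{k\ne j}A_k$ and $L_j=\sum_{k\ne j}K_{jk}$, so that
$$A=A_\infty+A_j+B_j,\qquad A_jB_j=X^*L_jX .$$
For $z\neq0$ define
$$P_j(z)=I-z^{-1}B_j,\qquad M_j(z)=K_\infty+z^{-1}L_j .$$
Both are uniformly bounded for $\operatorname{Re}z\in\delta$. Let $c_0=1-N$ and $c_1=\dots=c_N=1$. Then
$$\sum_j c_jP_j(z)=I, \tag{3}$$
$$A-z=(A_j-z)P_j(z)+X^*M_j(z)X, \tag{4}$$
$$A-z=P_j(z)(A_j-z)+X^*M_j(\bar z)^*X. \tag{5}$$

For (3), note that $\sum_jc_j=1$ and that each $A_k$, $k\ge1$, occurs in $\sum_jc_jB_j$ with coefficient $1-c_k=0$. For (4), multiply out:
$$(A_j-z)P_j(z)=A_j+B_j-z-z^{-1}A_jB_j .$$
Identity (5) is the adjoint of (4) taken at $\bar z$.

## 3. Eigenvalues and the limiting absorption principle

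### Step 1. Proof of (a)

Let $Au=\lambda u$ with $\lambda\in\delta$. By (4),
$$(A_j-\lambda)P_j(\lambda)u=-X^*M_j(\lambda)Xu .$$
So (3) and Lemma 1 give
$$\|u\|\le\sum_j|c_j|\,\|P_j(\lambda)u\|\le C\Big(\|K_\infty Xu\|+\sum_j\|L_jXu\|\Big),$$
with $C$ independent of $\lambda\in\delta$. By compactness, the right side tends to zero along any infinite orthonormal sequence. Hence there is no infinite orthonormal sequence of eigenvectors with eigenvalues in $\delta$. This proves (a).

In particular, $U$ is open and $\Delta\setminus U$ is at most countable.

### Step 2. Boundedness of $G$

Let $\delta\subset U$, and suppose that $G$ is unbounded on the half-strip $\operatorname{Re}z\in\delta$, $\operatorname{Im}z>0$. Since $\|G(z)\|\le\|X\|^2/\operatorname{Im}z$, there are points $z_n\to\lambda\in\delta$ in this half-strip and vectors $f_n\to0$ such that
$$u_n=R(z_n)X^*f_n\quad\text{satisfies}\quad\|Xu_n\|=1 .$$
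We show that $\lambda$ is then an eigenvalue of $A$.

Put $v_{jn}=P_j(z_n)u_n$. By (4),
$$(A_j-z_n)v_{jn}=X^*g_{jn},\qquad\text{where}\quad g_{jn}=f_n-M_j(z_n)Xu_n .$$
The operators $K_\infty$ and $L_j$ are compact. Passing to a subsequence, we may therefore assume that $g_{jn}\to g_j$ in norm for every $j$.

Now use (1), first for $A_j$ and then for $A$:
$$0\le\operatorname{Im}(G_j(z_n)g_{jn},g_{jn})=\operatorname{Im}z_n\,\|v_{jn}\|^2\le C\operatorname{Im}z_n\,\|u_n\|^2=C\operatorname{Im}(Xu_n,f_n)\to0 .$$
By (2), $Z_j(\lambda)g_j=0$. Lemma 1 gives $v_j\in\mathcal H$ with $(A_j-\lambda)v_j=X^*g_j$ and $Xv_j=G_j(\lambda+i0)g_j$. Thus
$$(A_j-z_n)v_{jn}\to(A_j-\lambda)v_j,\qquad Xv_{jn}=G_j(z_n)g_{jn}\to Xv_j .$$
By (5), these two limits imply
$$(A-z_n)v_{jn}\to(A-\lambda)v_j .$$

Put $u=\sum_jc_jv_j$. Since $u_n=\sum_jc_jv_{jn}$ by (3), we get
$$\|Xu\|=\lim\|Xu_n\|=1,\qquad (A-\lambda)u=\lim(A-z_n)u_n=\lim X^*f_n=0 .$$
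This contradicts $\lambda\in U$. So $G$ is bounded on the upper half-strip. Taking adjoints gives the bound on the lower one.

### Step 3. Proof of (b)

Let $\delta\subset U$. Multiply (4) by $R_j(z)$ on the left and by $R(z)X^*$ on the right, and sum using (3). This gives
$$R(z)X^*=\sum_jR_j(z)X^*D_j(z),\qquad D_j(z)=c_j\big(I-M_j(z)G(z)\big). \tag{6}$$
By Step 2, the operators $D_j(z)$ are uniformly bounded on both half-strips over $\delta$.

Let $z,w$ lie in the same half-strip. We have $G(z)-G(w)=(z-w)XR(w)R(z)X^*$ and $XR(w)=(R(\bar w)X^*)^*$. Inserting (6) twice gives
$$G(z)-G(w)=\sum_{j,k}D_k(\bar w)^*\,\big[(z-w)XR_k(w)R_j(z)X^*\big]\,D_j(z).$$

For $j=k$, the bracket equals $G_j(z)-G_j(w)$, which is $O(|z-w|^\gamma)$.

For $j\ne k$, (H2) gives
$$(I+wR_k(w))(I+zR_j(z))=R_k(w)A_kA_jR_j(z)=R_k(w)X^*K_{kj}XR_j(z).$$
Therefore
$$XR_k(w)R_j(z)X^*=\frac{G_k(w)K_{kj}G_j(z)-XX^*-wG_k(w)-zG_j(z)}{wz}.$$
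This is uniformly bounded, so the bracket is $O(|z-w|)$.

Hence $\|G(z)-G(w)\|\le C|z-w|^\gamma$ for $|z-w|\le1$. For $|z-w|\ge1$ the same bound follows from Step 2. This proves (b).

## 4. Wave operators

Let $H$ be a bounded self-adjoint operator with spectral measure $E_H$. Call a bounded operator $Y$ *$H$-smooth* if, for every compact interval $\delta\subset U$,
$$\int_{\mathbb R}\|Ye^{-itH}f\|^2dt\le C\|f\|^2\qquad\text{for all }f\in\operatorname{Ran}E_H(\delta). \tag{7}$$
For such $f$, the function $t\mapsto Ye^{-itH}f$ is square integrable and Lipschitz. Hence
$$Ye^{-itH}f\to0\qquad(|t|\to\infty). \tag{8}$$

**The operator $X$ is $H$-smooth for $H=A,A_1,\dots,A_N$.** Indeed, $G$ and $G_j$ are continuous up to $U$. By Stone's formula, $XE_H(d\lambda)X^*=\rho(\lambda)\,d\lambda$ on $U$, with $\rho$ continuous in norm. For $h\in C_c(\mathbb R;\mathcal H)$ put $\hat h(\lambda)=\int e^{it\lambda}h(t)\,dt$. Expanding the square and using Plancherel's theorem, we get
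$$\Big\|E_H(\delta)\int e^{itH}X^*h(t)\,dt\Big\|^2=\int_\delta(\rho(\lambda)\hat h(\lambda),\hat h(\lambda))\,d\lambda\le C\int\|h(t)\|^2dt .$$
This is the dual form of (7) for $Y=X$.

**Lemma 2** (Kato, Lavine). *Let $H,H'$ be bounded and self-adjoint, and let $J$ be bounded. Suppose that $H'J-JH=(Y')^*Y$, where $Y$ is $H$-smooth and $Y'$ is $H'$-smooth. If $\delta\subset U$ and $f\in\operatorname{Ran}E_H(\delta)$, then*
$$\xi(t)=e^{itH'}Je^{-itH}f$$
*converges as $t\to\pm\infty$, and the limits lie in $\operatorname{Ran}E_{H'}(U)$.*

*Proof.* Choose a continuous real function $\varphi$ that equals $1$ on $\delta$ and is supported in a compact subinterval of $U$. The derivative of $\xi$ is $ie^{itH'}(Y')^*Ye^{-itH}f$. So for $s<t$ and any $g\in\mathcal H$,
$$\begin{aligned}
|(\varphi(H')(\xi(t)-\xi(s)),g)|&\le\int_s^t\|Ye^{-i\tau H}f\|\,\|Y'e^{-i\tau H'}\varphi(H')g\|\,d\tau\\
&\le C\|g\|\Big(\int_s^t\|Ye^{-i\tau H}f\|^2d\tau\Big)^{1/2}.
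\end{aligned}$$
Thus $\varphi(H')\xi(t)$ converges in norm as $t\to\pm\infty$.

Next, for $m\ge1$,
$$(H')^mJ-JH^m=\sum_{a+b=m-1}(H')^a(Y')^*YH^b .$$
By (8), $(p(H')J-Jp(H))e^{-itH}f\to0$ for every polynomial $p$. By uniform approximation the same holds for $p=\varphi$. Since $\varphi(H)f=f$, this says that $\varphi(H')\xi(t)-\xi(t)\to0$. ∎

### Step 4. Proof of (c) and (d)

Now let $j,k\ge1$. Fix one sign, take all limits as $t\to\pm\infty$ with that sign, and write $W_j=W_j^\pm$. By (H2),
$$AA_j-A_j^2=(A_\infty+B_j)A_j=X^*Y_j,\qquad Y_j=K_\infty XA_j+L_j^*X. \tag{9}$$
The operator $Y_j$ is $A_j$-smooth because $X$ is. Hence Lemma 2 applies with $J=A_j$ and $(H,H')=(A_j,A)$. By the adjoint of (9), it also applies with $J=A_j$ and $(H,H')=(A,A_j)$.

*Existence.* By the first application, $e^{itA}e^{-itA_j}$ converges strongly on
$$A_j\operatorname{Ran}E_j(\delta)=\operatorname{Ran}E_j(\delta)$$
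for every $\delta\subset U$. These subspaces span a dense subspace of $\operatorname{Ran}E_j(U)=\operatorname{Ran}E_j(\Delta)$. So $W_j$ exists and is isometric on $\operatorname{Ran}E_j(\Delta)$.

Shifting $t$ gives $e^{isA}W_j=W_je^{isA_j}$ for all real $s$. Therefore $AW_j=W_jA_j$, and $\operatorname{Ran}W_j\subset\operatorname{Ran}E^{\rm ac}(\Delta)$.

*Orthogonality.* Let $j\ne k$, $f\in\operatorname{Ran}E_j(\Delta)$ and $g\in\operatorname{Ran}E_k(\Delta)$. Then
$$(W_jA_jf,W_kA_kg)=\lim\,(A_kA_je^{-itA_j}f,e^{-itA_k}g)=0,$$
because $A_kA_j$ is compact and $e^{-itA_j}f\to0$ weakly by the Riemann–Lebesgue lemma. The vectors $A_jf$ are dense in $\operatorname{Ran}E_j(\Delta)$, and likewise for $k$. So the ranges of $W_j$ and $W_k$ are orthogonal.

*Completeness.* Let $\delta\subset U$ and $f\in\operatorname{Ran}E(\delta)$. By the second application of Lemma 2, the limits
$$f_j=\lim e^{itA_j}A_je^{-itA}f$$
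exist and lie in $\operatorname{Ran}E_j(\Delta)$. Hence
$$\sum_{j=1}^NW_jf_j=\lim\sum_{j=1}^Ne^{itA}A_je^{-itA}f=Af-\lim e^{itA}X^*K_\infty Xe^{-itA}f=Af,$$
where the last step uses (8). Since $A$ maps $\operatorname{Ran}E(\delta)$ onto itself, this proves the first inclusion in
$$\operatorname{Ran}E(U)\subset\bigoplus_{j=1}^N\operatorname{Ran}W_j\subset\operatorname{Ran}E^{\rm ac}(\Delta)\subset\operatorname{Ran}E(U).$$
The second was shown above, and the third holds because $\Delta\setminus U$ has measure zero. So all these spaces coincide, which proves (c).

In particular, $A$ is purely a.c. on $U$. As $\Delta\setminus U$ is at most countable, $A$ has no singular continuous spectrum in $\Delta$. By (c) and (H1), the a.c. part of $A$ on $\Delta$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(\Delta;\mathfrak h_1\oplus\dots\oplus\mathfrak h_N)$. This proves (d) and completes the proof of the Theorem. ∎

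## 5. A remark on smaller exponents

The paper [11] also uses statement (c) when (H1) holds only with $0<\gamma\le1/2$. This variant follows from (6), again without the two extra hypotheses, if one quotes the analytic Fredholm theorem [13, §1.8] in the following form.

*Let $T(z)$ be compact, analytic in the upper half-plane and norm continuous up to $\Delta$. If $I+T(z)$ is invertible for some $z$, then $I+T(\lambda+i0)$ is invertible on an open subset of $\Delta$ of full measure.*

The identity (6) is algebraic, and multiplying it by $X$ gives
$$(I+T(z))G(z)=\sum_{j=0}^Nc_jG_j(z),\qquad T(z)=\sum_{j=0}^Nc_jG_j(z)M_j(z).$$
This $T(z)$ is compact and analytic. It is continuous up to $\Delta$ by Privalov's theorem, and it tends to zero as $\operatorname{Im}z\to\infty$. Hence $G$ is continuous up to an open set $U\subset\Delta$ of full measure. The proof of (c) in Section 4 uses nothing else about $U$, so it applies unchanged.

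## References

1. S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa (4) **2** (1975), 151–218.
2. D. M. Eidus, *The principle of limiting absorption*, Mat. Sb. **57** (1962), 13–44.
3. L. D. Faddeev, *On the Friedrichs model in the theory of perturbations of the continuous spectrum*, Trudy Mat. Inst. Steklov. **73** (1964), 292–313.
4. J. S. Howland and T. Kato, *On a theorem of Ismagilov*, J. Funct. Anal. **41** (1981), 37–39.
5. R. S. Ismagilov, *On the spectrum of Toeplitz matrices*, Soviet Math. Dokl. **4** (1963), 462–465.
6. T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. **162** (1966), 258–279.
7. S. T. Kuroda, *Scattering theory for differential operators, I. Operator theory*, J. Math. Soc. Japan **25** (1973), 75–104.
8. R. Lavine, *Commutators and scattering theory, II. A class of one body problems*, Indiana Univ. Math. J. **21** (1972), 643–656.
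9. A. Pushnitski and D. Yafaev, *A multichannel scheme in smooth scattering theory*, J. Spectr. Theory **3** (2013), 601–634; arXiv:1209.3238. Numbering refers to the arXiv version.
10. A. Pushnitski and D. Yafaev, *Spectral theory of piecewise continuous functions of self-adjoint operators*, arXiv:1209.3582.
11. A. Pushnitski and D. Yafaev, *Spectral and scattering theory of self-adjoint Hankel operators with piecewise continuous symbols*, arXiv:1408.2361.
12. A. V. Suslov, *On a theorem of Ismagilov*, Problemy Mat. Fiz. **9** (1979), 142–144.
13. D. R. Yafaev, *Mathematical Scattering Theory: General Theory*, Amer. Math. Soc., Providence, RI, 1992.
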